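\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\Ff}{\boldsymbol{F}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{\|#1\|_{\Rr/\Zz}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
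\newtheorem{example}[theorem]{Example}

\begin{document}

\title[An unconditional Poisson distribution]{Prime values of polynomials, sieve majorants and an unconditional Poisson distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N32, 11N05, 11N36, 11B30}
\keywords{Poisson distribution, Bateman--Horn conjecture, singular series, densification, primes in short intervals}

\begin{abstract}
We prove that the integers $n\leq N$ for which $n^2+k$ is prime are distributed in short intervals like a Poisson process, for almost all $k\leq N^{4/3+\eps}$. We obtain the same conclusion for almost all shifts of any family of polynomials of degrees at least two, and for almost all polynomials whose height is a suitable power of $N$. The results are unconditional. For a single polynomial, the only deep fact about primes that enters is their distribution in progressions in almost all short intervals.
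\end{abstract}

\maketitle

\section{Introduction}

Primes are expected to look like a Poisson process when they are observed at the scale of their mean spacing. Gallagher~\cite{gallagher} derived this from a uniform version of the Hardy--Littlewood conjecture. Kowalski~\cite{kowalski} showed that a uniform version of the Bateman--Horn conjecture~\cite{bh} gives the same answer for every polynomial pattern of primes. Both arguments assume asymptotic formulas for prime patterns of arbitrary length. In this paper we remove these assumptions for almost all members of small families of polynomials.

Let $\Ff=(F_1,\ldots,F_m)$ be a family of polynomials in $\Zz[T]$. Following~\cite{kowalski}, we call $n\geq 1$ a \emph{seed} of $\Ff$ if all the $F_j(n)$ are prime. We write $\pi(N;\Ff)$ for the number of seeds up to $N$, and
$$
\delta=\delta(N,\Ff)=\frac{N}{\pi(N;\Ff)}
$$
for their mean spacing. If $\rho_p$ is the number of roots of $F_1\cdots F_m$ modulo $p$, put
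$$
\sigma_p(\Ff)=\Bigl(1-\frac{\rho_p}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-m},\qquad
\Ss_u(\Ff)=\prod_{p\leq u}\sigma_p(\Ff),\qquad
\Ss^*(\Ff)=\Ss_{\sqrt N}(\Ff).
$$
Thus $\Ss^*$ is a truncation of the singular series. The family is \emph{admissible} if no $\sigma_p$ vanishes. The first case of our results concerns $T^2+k$, which is always admissible.

\begin{theorem}\label{th-quad}
Fix $\eps>0$, $\lambda>0$ and an integer $r\geq 0$. Let $N\to\infty$ and $N^{4/3+\eps}\leq K\leq N^2$. For all but $o(K)$ positive integers $k\leq K$, the proportion of $n\leq N$ such that
$$
|\{v\in(n,n+\lambda\delta]\,:\, v^2+k\text{ is prime}\}|=r,\qquad \delta=\delta(N,T^2+k),
$$
is $e^{-\lambda}\lambda^r/r!+o(1)$.
\end{theorem}

In general, let $\cF_N$ be a finite set of families for each $N$, and choose $\Ff$ uniformly among its admissible members. We say that $\cF_N$ has the \emph{Poisson property} if the following holds for all fixed $0\leq\lambda_0<\cdots<\lambda_s$ and $r_1,\ldots,r_s\geq 0$. The proportion of $n\leq N$ such that $(n+\lambda_{i-1}\delta,n+\lambda_i\delta]$ contains exactly $r_i$ seeds of $\Ff$ for each $i$ converges in probability to
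\begin{equation}\label{eq-poisson}
\prod_{i=1}^s e^{-(\lambda_i-\lambda_{i-1})}\frac{(\lambda_i-\lambda_{i-1})^{r_i}}{r_i!}.
\end{equation}
The proportion is computed for each $\Ff$ separately, so this describes almost every individual member of $\cF_N$.

\begin{theorem}\label{th-shift}
Fix $f_1,\ldots,f_m\in\Zz[T]$, not necessarily distinct, with positive leading coefficients and degrees $d_j\geq 2$. Let $d=\min d_j$, fix $\kappa>3/(2d)$, and let $K_j$ be integers with
$$
N^{d_j-1+\kappa}\leq K_j\ll N^{d_j}.
$$
Then the set $\cF_N$ of families $(f_1+k_1,\ldots,f_m+k_m)$ with $1\leq k_j\leq K_j$ has the Poisson property.

If $m=1$, it also suffices that $\kappa>d/(6d-6)$, and under the Generalized Riemann Hypothesis it suffices that $\kappa>0$.
\end{theorem}

Theorem~\ref{th-quad} is the case $m=1$, $f_1=T^2$. The exponent $d-1$ is a natural limit for the method (Remark~\ref{rm-barrier}), and the unconditional range is within $O(1/d)$ of it. We can also let all the coefficients vary.

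\begin{theorem}\label{th-random}
Fix $d\geq 2$ and $\eps>0$, and let $M$ be an integer with $N^{(d+6)/5+\eps}\leq M\leq N^{1/\eps}$. Then the set $\cF_N$ of polynomials $a_dT^d+\cdots+a_0$ with $|a_i|\leq M$ and $a_d>0$ has the Poisson property.
\end{theorem}

In both theorems a positive proportion of $\cF_N$ is admissible. Put $X_j=N^{d_j}$ in the first and $X_1=MN^d$ in the second, and let $\cL=\prod_j\log X_j$. The proof also shows that
\begin{equation}\label{eq-bh}
\pi(N;\Ff)\sim \Ss^*(\Ff)\,N/\cL
\end{equation}
for almost all admissible $\Ff\in\cF_N$. So $\delta$ is the spacing predicted by Bateman and Horn, with the singular series truncated as is customary in results on average.

\begin{corollary}\label{cor-gaps}
In Theorems~\ref{th-shift} and~\ref{th-random}, the proportion of gaps between consecutive seeds in $[1,N]$ that exceed $\lambda\delta$ converges in probability to $e^{-\lambda}$, for each $\lambda>0$.
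\end{corollary}

Formulas such as~\eqref{eq-bh} have been proved on average by many authors. See Baier and Zhao~\cite{bz} and Grimmelt, Merikoski, Pandey and Pascadi~\cite{gmpp} for quadratic polynomials, and Skorobogatov and Sofos~\cite{ss} and Browning, Sofos and Ter\"av\"ainen~\cite{bst} for random polynomials. The Poisson law requires correlations of every order, and the closest earlier result is due to Kravitz, Woo and Xu~\cite{kwx}. They prove it for almost all polynomials of height $\exp(N^{\eta})$, with $\eta\to0$ very slowly, using quantitative Gowers uniformity of the primes. They raise the problem of reaching heights that are powers of $N$. Theorem~\ref{th-random} solves this problem for the Poisson law. Theorem~\ref{th-shift} varies only one coefficient of each polynomial, over a range that can be much shorter than the range of its values. We prove nothing about a polynomial fixed in advance, and nothing about any individual tuple of translates of a polynomial.

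Our proof uses no inverse theorem for Gowers norms. The moments in Gallagher's method are averages over \emph{independent} shifts $h_1,\ldots,h_r$. If the primes were a dense set, the Cauchy--Schwarz inequality would reduce all these moments to a variance. For the primes this fails, because a typical interval contains a bounded number of seeds and the diagonal is as large as the main term. We therefore first replace the primes by bounded functions. This is possible because each prime value occurs for many different members of $\cF_N$, and it needs only a sieve majorant.

The replacement is the densification argument of Conlon, Fox and Zhao~\cite{cfz}, combined with Bergelson's induction on polynomials~\cite{bergelson}. These tools were brought to the primes in the polynomial setting by Tao and Ziegler~\cite{tz1,tz2}. Sifted integers serve as a model for the primes, as in~\cite{mtw,tt}. We choose the majorant so that densification loses only a power of $\log\log N$, while the variance gains a power of $\log N$.

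\medskip
Section~\ref{sec-transfer} contains the general statement on which the method rests. In Section~\ref{sec-compare} we use it to replace primes by sifted integers. Section~\ref{sec-singular} treats the resulting averages of Euler products, and Section~\ref{sec-poisson} completes the proofs.

\medskip
\textbf{Notation.} Throughout, $N$ is large and $\ell=\log\log N$. Constants may depend on all data described as fixed or bounded. We write $a\lesssim b$ if $|a|\leq(\log N)^Cb$ for some constant $C$. A quantity is \emph{negligible} if it is $O_A((\log N)^{-A})$ for every $A$. The letter $\eta$ denotes a small positive constant, and $\E$ an average. A star on a sum over tuples restricts it to tuples with distinct entries. We put $e(t)=e^{2\pi it}$, and $\widehat G(\alpha)=\sum_xG(x)e(\alpha\cdot x)$ for $G$ on $\Zz^m$. Finally, $\vartheta(v)=\log v$ if $v$ is prime and $\vartheta(v)=0$ otherwise.

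\section{A transference statement}\label{sec-transfer}

Put $z=\exp(\ell^2)$ and $R=N^{1/\ell^2}$. For a finite set $\mathcal S$ of primes, let
$$
\Lambda_{\mathcal S}(x)=\prod_{p\in\mathcal S}\frac{p}{p-1}\one_{p\nmid x}.
$$
We write $\Lambda_u$ when $\mathcal S$ consists of the primes up to $u$, and $\nu_0$ when it consists of the primes in $(z,R]$. By Mertens' theorem,
\begin{equation}\label{eq-major}
\nu_0\ll\log N,\qquad \Lambda_z\ll\ell^2,\qquad
\vartheta(v)\ll\ell^4\nu_0(v)\quad(R<v\leq N^{O(1)}).
\end{equation}

\begin{lemma}\label{lm-sieve}
Fix $t\geq1$ and $\eta>0$. Let $\mathcal S_1,\ldots,\mathcal S_t$ be sets of primes up to $R$, let $a_1,\ldots,a_t\in\Zz$, and let $I$ be an interval of integers. Then
$$
\sum_{x\in I}\prod_{i=1}^t\Lambda_{\mathcal S_i}(x+a_i)=(1+\xi)|I|\prod_p\beta_p+O(N^\eta),
$$
where $\xi$ is negligible and $\beta_p$ is the mean of $\prod_{i:\,p\in\mathcal S_i}\frac p{p-1}\one_{p\nmid x+a_i}$ over $x$ modulo $p$. We have $\beta_p=1+O(1/p)$, and $\beta_p=1+O(1/p^2)$ if the $a_i$ are distinct modulo $p$. If the $a_i$ are distinct and of size $N^{O(1)}$, then $\prod_{p>z}\beta_p-1$ is negligible.
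\end{lemma}

\begin{proof}
We are removing at most $t$ classes modulo each prime up to $R$. If all classes modulo some prime are removed, the sum and the main term vanish. Otherwise the fundamental lemma of the sieve~\cite[Lemma 6.3]{ik}, with level $N^{\eta/2}$, gives the formula with $\xi\ll\exp(-\eta\ell^2/2)$. The estimates for $\beta_p$ are immediate. In the last assertion only $O(\log N)$ primes divide a difference $a_i-a_{i'}$, so the product is $1+O(z^{-1}\log N)$.
\end{proof}

Fix $m$, and let $K_1,\ldots,K_m$ and $L$ be integers lying between two fixed positive powers of $N$. In $\Zz^m$, put
$$
\cK=\prod_j[1,K_j],\qquad \cB=\prod_j[1,2K_j],\qquad
\nu(x)=\prod_j\nu_0(x_j),\qquad \omega=\frac{1+\nu}2.
$$
For real functions we use the inner product $\langle G,G'\rangle=|\cK|^{-1}\sum_xG(x)G'(x)$ and its norm. Lemma~\ref{lm-sieve} shows that a product of boundedly many translates of $\omega$ has mean $1$ on $\cB$, up to a negligible error, provided that the shifts have size $N^{O(1)}$ and are distinct in every coordinate.

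The next lemma says that $\nu-1$ does not correlate with polynomial averages of arbitrary functions.

\begin{lemma}\label{lm-pet}
Let $J$ be an interval of at most $L$ integers. Let $\mathcal P$ be a list of boundedly many elements of $\Zz[T]^m$ of bounded degree. Assume that each coordinate $P_j$ of each $P\in\mathcal P$ is nonconstant and is $O(K_j)$ on $J$. Then for any real functions $G_P\lesssim1$, the quantity
$$
\frac1{L|\cK|}\sum_{y\in J}\sum_{x\in\cB}(\nu(x)-1)\prod_{P\in\mathcal P}G_P(x+P(y))
$$
is negligible.
\end{lemma}

\begin{proof}
By telescoping, we may fix $j$ and replace $(\nu-1)\one_\cB$ by
$$
\psi(x)=\one_\cB(x)(\nu_0(x_j)-1)\prod_{j'<j}\nu_0(x_{j'}).
$$
We show more generally that
$$
S=\frac1{L|\cK|}\sum_{y\in J}\sum_{x\in\Zz^m}\prod_{Q\in\mathcal Q}\psi(x+Q(y))\prod_{P\in\mathcal P}G_P(x+P(y))
$$
is negligible. Here $\mathcal Q\neq\emptyset$ and $\mathcal P$ are lists obeying the same bounds on length, degree and size, the members of $\mathcal P$ are nonconstant as vectors, and
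\begin{equation}\label{eq-generic}
\text{the polynomials $Q_j$ are distinct, and every $Q_j-P_j$ is nonconstant.}
\end{equation}
The lemma is the case $\mathcal Q=(0)$.

Let $w_b$ be the number of distinct leading coefficients, in $\Zz^m$, among the members of $\mathcal P$ of degree $b$. We use induction on the weight $(\ldots,w_2,w_1)$, ordered lexicographically starting from the highest degree.

Suppose that $\mathcal P$ is empty. For all but $O(1)$ values of $y$, the integers $Q_j(y)$ are distinct. The sum over $x$ is a product of sums over the coordinates. The $j$-th of these is the sum of $\prod_Q(\nu_0(x_j+Q_j(y))-1)$ over an interval of length at most $2K_j$. On expanding the product, the main terms given by Lemma~\ref{lm-sieve} cancel. Hence $S$ is negligible.

Otherwise choose $P^\circ\in\mathcal P$ of least degree $b$. Replace $x$ by $x-P^\circ(y)$, and write $\tilde P=P-P^\circ$ and $\tilde Q=Q-P^\circ$. The new variable $x$ lies in a box of $O(|\cK|)$ points, and the factors with $\tilde P$ constant do not depend on $y$. Removing them by the Cauchy--Schwarz inequality in $x$, we get
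$$
S^2\lesssim\frac1L\sum_{|a|<L}|S_a|.
$$
Here $S_a$ is a sum of the same kind over $J\cap(J-a)$. Its first list consists of the $\tilde Q(T)$ and $\tilde Q(T+a)$. Its second list consists of the $\tilde P(T)$ and $\tilde P(T+a)$ with $\tilde P$ nonconstant. The entries of the weight above degree $b$ are unchanged and $w_b$ has dropped by one, so the weight has decreased. Only boundedly many new weights can occur, since the lists have at most doubled in length.

It remains to check~\eqref{eq-generic} for all but $O(1)$ values of $a$, as the exceptions contribute $\lesssim1/L$. Since $\tilde Q_j$ is nonconstant, $\tilde Q_j(T+a)$ equals a given polynomial for at most one $a$. If $\tilde Q_j(T+a)-\tilde P_j(T)$ were constant for two values of $a$, then $\tilde Q_j$ would be linear and $Q_j-P_j$ would be constant, which is excluded. The same applies to $\tilde Q_j(T)-\tilde P_j(T+a)$. The remaining conditions are inherited directly.
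\end{proof}

Now fix $r\geq1$, and let $J_1,\ldots,J_r$ be sets of at most $H$ elements, where $1\leq H\lesssim1$. For each $h$ in their union, let $P_h\in\Zz[T]^m$ have bounded degree. We assume that:
\begin{itemize}
\item the $j$-th coordinate of $P_h(y)$ lies in $[0,K_j]$ for $1\leq y\leq L$;
\item all coordinates of $P_h$, and of $P_h-P_{h'}$ for $h\neq h'$, are nonconstant.
\end{itemize}
Let $c:\cK\to[-1,1]$ be any function, extended by zero. For arrays $G_i=(G_{i,h})_{h\in J_i}$ of real functions supported in $\cB$, define
$$
\cT(G_1,\ldots,G_r)=\frac1{H^r}\sums_{h_i\in J_i}\E_{x\in\cK}\,\E_{1\leq y\leq L}\;c(x)\prod_{i=1}^rG_{i,h_i}(x+P_{h_i}(y)).
$$
For arrays we write $\langle G,G'\rangle=H^{-1}\sum_h\langle G_h,G'_h\rangle$, and convolutions are taken entry by entry.

\begin{proposition}\label{pr-transfer}
Let $\mu$ be a real even function on $\Zz^m$ with $\sum_x|\mu(x)|\lesssim1$ and $0\leq\widehat\mu\leq1$. Assume that $\widehat\mu(\alpha)=1$ whenever
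\begin{equation}\label{eq-large}
\bigl|\E_{y\leq L}\,e\bigl(\alpha\cdot(P_h(y)-P_{h'}(y))\bigr)\bigr|>1/H
\end{equation}
for some distinct $h,h'\in J_1$. If $|G_{i,h}|\leq\omega$ for all $i$ and $h$, then
$$
\cT(G_1,\ldots,G_r)\ll\bigl(H^{-1}+\|\mu*G_1\|^2\bigr)^{2^{-r}}.
$$
\end{proposition}

\begin{proof}
During the proof, the functions in each array $G_i$ are bounded by $\omega_i$, which is either $\omega$ or $1$. For an index $s$, define the dual array $D=(D_h)_{h\in J_s}$ by
$$
D_h(x)=\frac1{H^{r-1}}\sums_{\hh:\,h_s=h}\E_{y}\;c(x-P_h(y))\prod_{i\neq s}G_{i,h_i}(x+P_{h_i}(y)-P_h(y)).
$$
It is supported in $\cB$, it does not depend on $G_s$, and $\cT=\langle G_s,D\rangle$. Uniformly for $a,a'\in\Zz^m$,
\begin{equation}\label{eq-orth}
\bigl\langle(\omega-1)\one_\cB,\;D_h(\cdot+a)D_h(\cdot+a')\bigr\rangle\quad\text{is negligible.}
\end{equation}
To see this, expand the two factors using variables $y$ and $y'$, fix $y'-y$, and apply Lemma~\ref{lm-pet}. The shifts $a$ and $a'$ are absorbed in the functions $G_P$.

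\smallskip
\emph{Step 1: replacing $G_2,\ldots,G_r$ by bounded arrays.} Let $s\geq2$, with $\omega_s=\omega$. By Cauchy--Schwarz and~\eqref{eq-orth},
$$
\cT^2\leq\langle\omega,\one_\cB\rangle\,\frac1H\sum_h\langle\omega,D_h^2\rangle\ll\|D\|^2+\xi,
$$
with $\xi$ negligible. We have $|D_h|\leq D_h^+$, where $D_h^+$ is obtained by replacing $c$ by $1$ and each $G_{i,h_i}$ by $\omega_i$. Let $\tau_h\leq1$ be the number of tuples in the sum, divided by $H^{r-1}$.

Expand $D_h^+$ and $(D_h^+)^2$. For given tuples, the shifts that occur are distinct in every coordinate, except for a proportion $O(1/L)$ of the values of $y$ or $(y,y')$. So these two functions have means $\tau_h$ and $\tau_h^2$ on $\cB$, up to negligible errors. Therefore $\|(D_h^+-\tau_h)\one_\cB\|$ is negligible.

Let $G'_s=\max(-1,\min(1,D))$. Then $|D_h-G'_{s,h}|\leq|D_h^+-\tau_h|\one_\cB$, so $\|D\|^2-\langle G'_s,D\rangle$ is negligible. We have proved that
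$$
\cT(G_1,\ldots,G_s,\ldots,G_r)^2\ll|\cT(G_1,\ldots,G'_s,\ldots,G_r)|+\xi
$$
with $\xi$ negligible. Apply this for $s=2,\ldots,r$ in turn. It now suffices to prove
\begin{equation}\label{eq-dense}
\cT^2\ll H^{-1}+\|\mu*G_1\|^2
\end{equation}
when $G_2,\ldots,G_r$ are bounded by $1$.

\smallskip
\emph{Step 2: the bounded case.} Take $s=1$. Dropping the condition that the entries of $\hh$ be distinct changes $D_h$ by $O(1/H)$ on $\cB$, and turns it into
$$
D'_h(x)=\E_y\,B_y(x-P_h(y)),\qquad
B_y(x)=c(x)\prod_{i\geq2}\frac1H\sum_{h'\in J_i}G_{i,h'}(x+P_{h'}(y)).
$$
Here $|B_y|\leq\one_\cK$, and $B_y$ does not depend on $h$. We have
$$
\widehat{D'_h}(\alpha)=\E_y\,\widehat{B_y}(\alpha)\,e(\alpha\cdot P_h(y)).
$$
If $\widehat\mu(\alpha)\neq1$, the Gram matrix of the functions $y\mapsto e(\alpha\cdot P_h(y))$, $h\in J_1$, has diagonal entries $1$ and other entries of modulus at most $1/H$. Its norm is at most $2$, so
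$$
\sum_h|\widehat{D'_h}(\alpha)|^2\leq2\,\E_y|\widehat{B_y}(\alpha)|^2.
$$
Parseval's formula gives $\|D'-\mu*D'\|^2\leq2/H$, and hence $U=D-\mu*D$ satisfies $\|U\|^2\ll1/H$.

Each $U_h$ is a combination of translates of $D_h$, with coefficients of total size $\lesssim1$. So~\eqref{eq-orth} and Cauchy--Schwarz give
$$
\langle G_1,U\rangle^2\ll\frac1H\sum_h\langle\omega\one_\cB,U_h^2\rangle\ll\frac1H.
$$
Finally $\cT=\langle G_1,U\rangle+\langle\mu*G_1,D\rangle$ and $\|D\|\ll1$. This proves~\eqref{eq-dense}.
\end{proof}

\begin{remark}\label{rm-kernel}
We build $\mu$ from the following functions. Let $Q\lesssim1$ and $Z\geq N^\eta$. Let $\chi_{Q,Z}$ be the even function on $\Rr/\Zz$ that equals $1$ within $1/Z$ of a rational with denominator at most $Q$, vanishes at distance at least $2/Z$ from all such rationals, and is linear in between. Each trapezoid is a difference of two triangle functions, of heights $2$ and $1$. Hence the Fourier coefficients of $\chi_{Q,Z}$ have total size at most $3Q^2$. A product of boundedly many functions $\chi_{Q,Z}(\alpha\cdot\cc)$, with $\cc\in\Zz^m$, is therefore of the form $\widehat\mu(\alpha)$ with $\mu$ real and even, $\sum|\mu|\lesssim1$ and $0\leq\widehat\mu\leq1$.
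\end{remark}

\section{Comparison of primes with sifted integers}\label{sec-compare}

From now on, $\cF_N$ is as in Theorem~\ref{th-shift} or Theorem~\ref{th-random}. In this section and the next, $\Ff$ is uniformly distributed on all of $\cF_N$. Put
$$
\Phi(x)=\prod_j\vartheta(x_j),\qquad \Phi_u(x)=\prod_j\Lambda_u(x_j).
$$

\begin{proposition}\label{pr-compare}
Fix $r\geq1$. Let $H\asymp(\log N)^m$, and let $J_1,\ldots,J_r$ be sets of integers in $[1,H]$. Then
$$
\Xi(\Ff)=\E_{n\leq N}\frac1{H^r}\sums_{h_i\in J_i}\Bigl(\prod_{i}\Phi(\Ff(n+h_i))-\prod_i\Phi_z(\Ff(n+h_i))\Bigr)
$$
satisfies $\E|\Xi(\Ff)|\to0$.
\end{proposition}

We need two known results. The first is a theorem of Koukoulopoulos~\cite[Theorem 1.1]{kouk}, which rests on the zero density estimates of Montgomery and Huxley. If $Q^2X^{1/6+\eps}\leq Y\leq X$, then for every $A$,
\begin{equation}\label{eq-kouk}
\int_X^{2X}\sum_{q\leq Q}\max_{(a,q)=1}\Bigl|\sum_{\substack{x<v\leq x+Y\\ v\equiv a\ (q)}}\vartheta(v)-\frac Y{\varphi(q)}\Bigr|\,dx\ll\frac{XY}{(\log X)^A}.
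\end{equation}
Under the Generalized Riemann Hypothesis (GRH), the same theorem allows $0$ in place of $1/6$.

The second is the case of linear phases in a theorem of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen~\cite[Theorem 1.1(ii)]{mrstt}. Let $\Lambda$ be the von Mangoldt function, and let $\Lambda^\sharp=\Lambda_{\mathcal S}$ with $\mathcal S$ the set of primes below $\exp((\log X)^{1/10})$. If $X^{1/3+\eps}\leq Y\leq X^{1-\eps}$, then for every $A$,
\begin{equation}\label{eq-mrstt}
\sup_{\beta\in\Rr}\Bigl|\sum_{x<v\leq x+Y}(\Lambda-\Lambda^\sharp)(v)e(\beta v)\Bigr|\leq\frac Y{(\log X)^A}
\end{equation}
for $x\in[X,2X]$ outside a set of measure $O(X(\log X)^{-A})$. This is needed only when $m\geq2$.

\begin{lemma}\label{lm-primes}
Let $N\leq X\leq N^{O(1)}$, $Y=\lfloor X^{\theta+\eta}\rfloor$ and $YN^\eta\leq K\ll X$. Let $t$ be a random integer with $0<t\ll X$, and let $x$ be uniform on $[1,2K]$ and independent of $t$. Assume that $t+x$ takes each value with probability $\lesssim1/X$. Put
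$$
W_t(v)=(\vartheta-\Lambda_z)(t+v)\one_{1\leq v\leq2K},\qquad
\mathcal E(t)=\sup_{\beta\in\Omega}\frac1K\int_{|\alpha-\beta|\leq1/(2Y)}|\widehat{W_t}(\alpha)|^2d\alpha.
$$
Then the expectation of $\mathcal E(t)$ is negligible in each of these cases:
\begin{enumerate}
\item $\Omega$ is the set of rationals with denominator at most $Q\lesssim1$, and $1/6\leq\theta\leq1/3$ (or $\theta=0$ under GRH);
\item $\Omega=\Rr$ and $\theta=1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
$$
\mathcal D(u)=\sup_{\beta\in\Omega}\Bigl|\frac1Y\sum_{u<v\leq u+Y}(\vartheta-\Lambda_z)(v)e(\beta v)\Bigr|\lesssim1.
$$
By Parseval's formula, the integral in $\mathcal E(t)$ is
$$
\ll\sum_{u\in\Zz}\Bigl|\frac1Y\sum_{u<v\leq u+Y}W_t(v)e(\beta v)\Bigr|^2.
$$
Hence $\mathcal E(t)\lesssim Y/K+\E_x\mathcal D(t+x)$. It suffices to show that $\mathcal D(u)$ has negligible mean over $u\ll X$. We discard $u\leq X^{1-\eta}$ and split the remaining range dyadically.

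In case (1), let $q\leq Q$. The function $\Lambda_z$ vanishes on non-reduced classes modulo $q$. By the fundamental lemma, its sum over a reduced class in $(u,u+Y]$ is $Y/\varphi(q)$, with negligible relative error. So~\eqref{eq-kouk} gives the result.

In case (2), higher prime powers are negligible on average. By~\eqref{eq-mrstt}, it remains to treat $G=(\Lambda^\sharp-\Lambda_z)\one_{(u,u+Y]}$. Cauchy--Schwarz gives
$$
|\widehat G(\beta)|^4\leq2Y\sum_{a,b}\sum_vG(v)G(v+a)G(v+b)G(v+a+b).
$$
When $0,a,b,a+b$ are distinct, expand the inner sum into $16$ terms. By Lemma~\ref{lm-sieve} they agree, apart from their signs, up to $Y$ times a negligible quantity, and so they cancel. The other pairs $(a,b)$ that contribute number $O(Y)$. Thus $\sup_\beta|\widehat G(\beta)|/Y$ is negligible.
\end{proof}

In the two proofs below, $N_0=N(\log N)^{-C_0}$, where $C_0$ is large in terms of $r$ and $m$. By~\eqref{eq-major}, each of $\Phi$, $\Phi_z$ and $|\Phi-\Phi_z|$ is at most $\ell^{5m}\omega$ at points with coordinates in $(R,N^{O(1)}]$. We apply Proposition~\ref{pr-transfer} to translates of these functions, and for this we use the following observation.

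\begin{remark}\label{rm-translate}
Proposition~\ref{pr-transfer} remains true if the hypothesis is $|G_{i,h}(x)|\leq\omega(x+t_h)$, for vectors $t_h\in\Zz^m$ of size $N^{O(1)}$. Indeed, Lemma~\ref{lm-sieve} holds on every interval, so Lemma~\ref{lm-pet} and~\eqref{eq-orth} hold for every translate of $\nu$. In the estimate for $D_h^+$, the $t_h$ only add constants to nonconstant polynomials, so the shifts are still distinct outside a proportion $O(1/L)$ of the parameters. The majorant is used nowhere else.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{pr-compare} for Theorem~\ref{th-shift}]
Take $\theta=1/3$, $1/6$ or $0$, according to which of the three hypotheses on $\kappa$ is made. Choose $\kappa'<\kappa$ satisfying the same hypothesis. Then $\kappa'<1$. Put
$$
L=\lfloor N^{\kappa'}\rfloor,\qquad Y_j=\lfloor X_j^{\theta+\eta}\rfloor,\qquad \ff=(f_1,\ldots,f_m).
$$

For $x\in\cK$, let $c(x)$ be the sign of $\Xi(\ff+x)$. In $\E_x\,c(x)\Xi(\ff+x)$ we may replace $n$ by $n_0+y$, averaged over $N_0<n_0\leq N$ and $1\leq y\leq L$, with error $o(1)$. Write
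$$
\ff(n_0+T)-\ff(n_0)=\sum_{i\geq1}\cc_iT^i=P(T),\qquad P_h(T)=P(T+h).
$$
The $P_h$ satisfy the conditions of Section~\ref{sec-transfer}, because $d_j\geq2$ and $LN^{d_j-1}=o(K_j)$.

Telescoping the difference of products, and reordering the indices, gives $r$ terms of the form $\ell^{5mr}\cT(G_1,\ldots,G_r)$ for each $n_0$. In each of them $t_h=\ff(n_0)$, and every entry of $G_1$ is the function
$$
G(x)=\ell^{-5m}(\Phi-\Phi_z)(\ff(n_0)+x)\one_\cB(x).
$$
Since $\ell^{5mr}H^{-2^{-r}}\to0$, it suffices by concavity to find $\mu$ as in Proposition~\ref{pr-transfer} such that $\|\mu*G\|^2$ is negligible on average over $n_0$.

We use Weyl's theorem in the following form~\cite[Proposition 4.3]{gt}. If a real polynomial $\sum_s\gamma_sy^s$ of bounded degree satisfies $|\E_{y\leq L}\,e(\sum_s\gamma_sy^s)|>1/H$, then there is $1\leq q\lesssim1$ with $\dist{q\gamma_s}\lesssim L^{-s}$ for all $s\geq1$. In~\eqref{eq-large}, the coefficient of $y^s$ is $(s+1)(h-h')\alpha\cdot\cc_{s+1}$, plus a combination of the $\alpha\cdot\cc_i$ with $i>s+1$, with integer coefficients $\lesssim1$. By descending induction on $s$, \eqref{eq-large} implies that
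\begin{equation}\label{eq-arcs}
\dist{q\,\alpha\cdot\cc_i}\lesssim L^{1-i}\quad(2\leq i\leq\max d_j)\quad\text{for some }1\leq q\lesssim1.
\end{equation}
So we may take
$$
\widehat\mu(\alpha)=\prod_{2\leq i\leq\max d_j}\chi_{Q,\,L^{i-1}/Q}(\alpha\cdot\cc_i),
$$
with $Q$ a suitable power of $\log N$. Condition~\eqref{eq-arcs}, with larger constants, holds on the support of $\widehat\mu$.

Fix $j$. Write $b=d_j$, and let $c_i$ be the $j$-th coordinate of $\cc_i$. Then $c_b$ is a fixed positive integer, and $N^{b-i}\lesssim c_i\ll N^{b-i}$ for $2\leq i\leq b$. Suppose that $\gamma\in\Rr$ satisfies
$$
\dist{q\gamma c_i}\lesssim L^{1-i}\quad(2\leq i\leq b)\quad\text{for some }1\leq q\lesssim1.
$$
We claim that $\gamma$ is within $1/(2Y_j)$ of a rational with denominator $\lesssim1$.

Let $\zeta\in[-\frac12,\frac12)$ be congruent to $qc_b\gamma$ modulo $1$. Then $\dist{\zeta c_i}\lesssim L^{1-i}$ for $2\leq i\leq b$, and
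\begin{equation}\label{eq-zeta}
|\zeta|\lesssim N^{i-b}L^{1-i}
\end{equation}
holds for $i=b$. If $\theta=1/6$ or $0$, this proves the claim, since $\kappa'(b-1)>\theta b$. Let $\theta=1/3$, so that $\kappa'>3/(2b)$. If~\eqref{eq-zeta} holds for $i+1$, and $i\geq2b/3$, then $|\zeta c_i|\lesssim NL^{-i}$, which is a negative power of $N$. Hence $|\zeta c_i|=\dist{\zeta c_i}$, and~\eqref{eq-zeta} holds for $i$. We thus reach $i=\lceil2b/3\rceil\leq(2b+2)/3$, where
$$
b-i+\kappa'(i-1)\geq\frac{b-2}3+\frac{2b-1}{2b}\geq\frac b3+\frac1{12}.
$$
The claim follows for small $\eta$.

If $m=1$, the claim applies to every $\gamma=\alpha$ in the support of $\widehat\mu$. So $\|\mu*G\|^2\lesssim\mathcal E(f_1(n_0))$, with $\mathcal E$ as in case (1) of Lemma~\ref{lm-primes}.

If $m\geq2$, telescope $G$ into $m$ products of functions of one coordinate. The $j$-th product has the factor $W_{f_j(n_0)}(x_j)$, and its other factors are $\lesssim1$. Fix all coordinates of $\alpha$ except the $j$-th. The claim applies to the difference of any two values of $\alpha_j$ with $\widehat\mu(\alpha)\neq0$, so these values lie in $\lesssim1$ arcs of length $1/Y_j$. Integrating first over $\alpha_j$, and using Parseval's formula in the other coordinates, gives
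$$
\|\mu*G\|^2\lesssim\sum_j\mathcal E_j(f_j(n_0)).
$$
Here $\mathcal E_j$ is as in case (2) of Lemma~\ref{lm-primes}, with parameters $X_j$, $Y_j$ and $K_j$.

Finally, an interval of length $2K_j$ contains $f_j(n_0)$ for $\lesssim K_j/N^{d_j-1}$ values of $n_0>N_0$. So $f_j(n_0)+x$, with $x$ uniform on $[1,2K_j]$, takes each value with probability $\lesssim N^{-d_j}$. Lemma~\ref{lm-primes} applies and finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-compare} for Theorem~\ref{th-random}]
Here $m=1$ and $X=MN^d$. Put
$$
L=\lfloor MN^{-1-\eta}\rfloor,\qquad K=2LN,\qquad Y=\lfloor X^{1/6+\eta}\rfloor.
$$
The lower bound for $M$ gives $L\geq YN^\eta$ if $\eta$ is small.

Expand $\E\,\Xi(F)^2$ as an average over $F$, $n$ and $n'$. After telescoping, we have boundedly many averages of products of $2r$ factors, each product containing a factor $\vartheta-\Lambda_z$. Replace $F$ by $F+x+yT$, averaged over $1\leq x\leq K$ and $1\leq y\leq L$. The error is $\lesssim K/M$, which is negligible. With error $o(1)$ we may then assume that
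$$
n,n'>N_0,\qquad |n-n'|>H,\qquad a_d>M(\log N)^{-C_0}.
$$
This gives $F(v)>0$ and $X\lesssim F(v)\ll X$ for $N_0<v\leq2N$.

For fixed $F$, $n$ and $n'$, apply Proposition~\ref{pr-transfer} with the $2r$ index sets $n+J_i$ and $n'+J_i$, and with
$$
c=\one_\cK,\qquad P_v(y)=vy,\qquad t_v=F(v).
$$
We order the indices so that $G_{1,v}=\ell^{-5}W_{F(v)}$. Two elements of the first index set differ by less than $H$, and~\eqref{eq-large} forces $\dist{\alpha(v-v')}<H/L$. So we may take $\widehat\mu=\chi_{H,L/H}$. Then $\|\mu*G_{1,v}\|^2\lesssim\mathcal E(F(v))$, with $\mathcal E$ as in case (1) of Lemma~\ref{lm-primes}.

If $v$ and $F(v)$ are given, then $a_0,\ldots,a_{d-1}$ are successively determined modulo $v$, and they determine $a_d$. This leaves at most $(3M/v)^d$ polynomials. So $F(v)$ takes each value with probability $\lesssim1/X$, and Lemma~\ref{lm-primes} applies. We conclude that $\E\,\Xi(F)^2\ll\ell^{10r}H^{-4^{-r}}+o(1)$, which tends to $0$.
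\end{proof}

\section{Averages of singular series}\label{sec-singular}

The results of this section are versions, uniform over most of $\cF_N$, of the averages computed in~\cite{gallagher,kowalski}. In both of our settings, the constant coefficients of $\Ff$ are independent of each other and of the remaining coefficients. Each is uniform on an interval of length at least $N^{1+\eta}$. Put $w=\sqrt\ell$.

\begin{lemma}\label{lm-tight}
A proportion $\gg1$ of $\cF_N$ is admissible. Among the admissible members, $\log\Ss^*(\Ff)$ is bounded in probability, and $\Ss^*(\Ff)/\Ss_w(\Ff)\to1$ in probability.
\end{lemma}

\begin{proof}
Let $u$ be large. Outside an event of probability $O(1/u)$, which does not involve the constant coefficients, no $F_j$ reduces to a constant polynomial modulo a prime $p>u$. In Theorem~\ref{th-shift} the event is empty. In Theorem~\ref{th-random} it suffices to note that $p$ divides both $a_1$ and $a_d$ with probability $O(1/p^2)$.

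Fix the nonconstant coefficients outside this event. For $p>u$ we have $\sigma_p-1=O(1/p)$. As a function of the constant coefficients, $\sigma_p-1$ has period $p$ and mean zero. So for distinct $p,p'>u$, the expectation of $(\sigma_p-1)(\sigma_{p'}-1)$ is $O(N^{-1-\eta})$. Since $\log\sigma_p=\sigma_p-1+O(1/p^2)$, we obtain
$$
\E\Bigl(\sum_{u<p\leq\sqrt N}\log\sigma_p\Bigr)^2\ll\frac1u+N^{-\eta}.
$$
Taking $u=w$ gives the last assertion. For fixed $u$, the product $\Ss_u$ takes finitely many values, which are nonzero on admissible families. This gives boundedness in probability.

In Theorem~\ref{th-shift}, a family is admissible if $k_j\equiv1-f_j(0)$ modulo every prime up to a suitable constant. In Theorem~\ref{th-random}, a polynomial is admissible if $a_0\equiv1\pmod{d!}$ and $(a_0,a_d)=1$. These conditions have probability $\gg1$.
\end{proof}

\begin{proposition}\label{pr-model}
Let $H\asymp(\log N)^m$, let $J\subset[1,H]$ be an interval with $|J|\gg H$, and fix an even integer $s\geq2$. Then
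$$
\E_{\Ff}\,\E_{n\leq N}\Bigl(\E_{h\in J}\Phi_z(\Ff(n+h))-\Ss_w(\Ff)\Bigr)^s\to0.
$$
\end{proposition}

\begin{proof}
The function $v\mapsto\Phi_w(\Ff(v))$ is $O(\ell^m)$, has period at most $4^w$, and has mean $\Ss_w(\Ff)$. Its average over $n+J$ is therefore $\Ss_w(\Ff)+o(1)$, uniformly. So it suffices to prove that
$$
\E_{\hh\in J^s}\,\E_n\,\E_{\Ff}\prod_{i=1}^s(\Phi_z-\Phi_w)(\Ff(n+h_i))\to0.
$$
Put
$$
\Delta=\prod_j\prod_{i<i'}\bigl(F_j(n+h_i)-F_j(n+h_{i'})\bigr),\qquad
V=\sum_{p\mid\Delta,\ p\leq z}\frac{\log p}p.
$$
These do not depend on the constant coefficients.

The number $\Delta$ is a product of boundedly many factors of two types, namely $h-h'$ and
$$
g=\frac{F_j(n+h)-F_j(n+h')}{h-h'}.
$$
In Theorem~\ref{th-shift}, $g$ is a nonconstant integer polynomial in $n$ with fixed leading coefficient. In Theorem~\ref{th-random}, it is $a_1$ plus an integer independent of $a_1$. Hence $\Delta=0$ has probability $O(1/H)$. We discard this case, since the product being averaged is at most $\ell^{O(1)}$. For squarefree $q$, a factor of either type is a nonzero multiple of $q$ with probability
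\begin{equation}\label{eq-div}
\ll\Bigl(\frac1q+\frac1N\Bigr)\prod_{p\mid q}C,
\end{equation}
where $C$ is a constant.

Expand the product into $2^s$ terms, and average each over the constant coefficients using Lemma~\ref{lm-sieve}. Up to a negligible error, each term is an Euler product over $p\leq z$ with factors $1+O(p^{-2}+p^{-1}\one_{p\mid\Delta})$. The factors with $p\leq w$ are the same in all terms. Moreover
$$
\sum_{w<p\leq z}\Bigl(\frac1{p^2}+\frac{\one_{p\mid\Delta}}p\Bigr)\leq\frac{1+V}{\log w}.
$$
The alternating sum of these Euler products is therefore $\ll e^{C_1V}/\log w$ for a constant $C_1$.

It remains to show that $e^{C_1V}\one_{\Delta\neq0}$ has bounded mean. By H\"older's inequality, it suffices to bound the mean of
$$
\one_{a\neq0}\prod_{p\mid a,\ p\leq z}\Bigl(1+\frac{C_2\log p}p\Bigr)
$$
for each factor $a$ of $\Delta$ and each constant $C_2$. Expanding and using~\eqref{eq-div}, we find that this mean is
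$$
\ll\prod_{p\leq z}\Bigl(1+O\Bigl(\frac{\log p}{p^2}\Bigr)\Bigr)+\frac1N\prod_{p\leq z}\Bigl(1+O\Bigl(\frac{\log p}p\Bigr)\Bigr)\ll1+\frac{z^{O(1)}}N\ll1.
$$
\end{proof}

\section{Poisson distribution of the seeds}\label{sec-poisson}

We now finish by the method of moments, as in~\cite{gallagher,kowalski}. In this section $\Ff$ is uniform among the admissible members of $\cF_N$. By Lemma~\ref{lm-tight}, convergence in probability on $\cF_N$ is preserved by this conditioning.

\begin{proof}[Proof of Theorems~\ref{th-shift} and~\ref{th-random}]
Let $I_1,\ldots,I_r$ be intervals $(a,b]$ with rational endpoints $0\leq a<b$. Let $\mathcal M(\Ff;I_1,\ldots,I_r)$ be the mean over $n\leq N$ of the number of tuples of distinct seeds $n+h_1,\ldots,n+h_r$ with $h_i\in\cL I_i$. We claim that
\begin{equation}\label{eq-moments}
\mathcal M(\Ff;I_1,\ldots,I_r)-\Ss^*(\Ff)^r\prod_i|I_i|\to0\quad\text{in probability.}
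\end{equation}

By Proposition~\ref{pr-model} with $s=2r$, H\"older's inequality in $n$, and Lemma~\ref{lm-tight},
$$
\E_{n\leq N}\prod_i\Bigl(\frac1\cL\sum_{h\in\cL I_i}\Phi_z(\Ff(n+h))\Bigr)-\Ss^*(\Ff)^r\prod_i|I_i|\to0
$$
in probability. Tuples with a repeated entry contribute $O(\ell^{O(1)}/\cL)$. After removing them, Proposition~\ref{pr-compare} lets us replace $\Phi_z$ by $\Phi$. The integers $n\leq N_0$ contribute $o(1)$. For $N_0<v\leq2N$, the value $\Phi(\Ff(v))/\cL$ is $1+o(1)$ if $v$ is a seed and $0$ otherwise. In Theorem~\ref{th-random} we assume here that $a_d>M/\log N$, which has probability tending to $1$. This proves~\eqref{eq-moments}.

Since $\mathcal M(\Ff;(0,1])=\lfloor\cL\rfloor\pi(N;\Ff)/N+o(1)$, the case $r=1$ gives~\eqref{eq-bh}.

Suppose that the Poisson property fails. Then along a sequence of $N$, with probability bounded below, one fixed proportion stays a fixed distance away from~\eqref{eq-poisson}. There are only countably many statements~\eqref{eq-moments}. By Lemma~\ref{lm-tight} and a diagonal argument, we can choose offending families $\Ff_N$ along a subsequence such that $\Ss^*(\Ff_N)\to\sigma\in(0,\infty)$ and
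$$
\mathcal M(\Ff_N;I_1,\ldots,I_r)\to\sigma^r\prod_i|I_i|
$$
for all $r$ and all $I_i$ as above.

Take disjoint rational intervals $I$, and let $n$ be uniform on $[1,N]$. The joint factorial moments of the numbers of seeds in the intervals $n+\cL I$ are among the quantities $\mathcal M$. So these numbers converge in law to independent Poisson variables with means $\sigma|I|$. The first moments show that moving the endpoints slightly changes the counts with small probability. The convergence therefore extends to intervals whose endpoints converge to real limits. Since $\delta(N,\Ff_N)/\cL\to1/\sigma$, the proportion in question tends to~\eqref{eq-poisson}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gaps}]
All limits here are in probability. Let $n_1<\cdots<n_t$ be the seeds up to $N$, so that $N=t\delta$, and put $g_i=(n_{i+1}-n_i)/\delta$. The proportion of $n\leq N$ with no seed in $(n,n+\lambda\delta]$ tends to $e^{-\lambda}$. Taking $\lambda$ large shows that $n_1+N-n_t=o(N)$. Counting the same $n$ within each gap now gives
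$$
\frac1t\sum_{i<t}\max(g_i-\lambda,0)\to e^{-\lambda}
$$
for each $\lambda>0$. The left side is convex in $\lambda$, so its right derivative lies between nearby difference quotients and tends to $-e^{-\lambda}$. This derivative is $-t^{-1}|\{i:g_i>\lambda\}|$.
\end{proof}

\begin{remark}\label{rm-barrier}
Let $m=1$ and $K=o(N^{d-1})$. Then the values $f(n)+k$, with $n\asymp N$ and $k\leq K$, are all distinct. The dual functions of Section~\ref{sec-transfer} average over the different polynomials that take a given value, and in this range there is nothing to average over. Going below the exponent $d-1$ would need a different method.
\end{remark}

We end with two examples.

\begin{example}
(1) Take $f_1=f_2=T^2$ and $0<\eps<1/4$. For almost all admissible pairs with $k_1,k_2\leq N^{7/4+\eps}$, the integers $n\leq N$ for which $n^2+k_1$ and $n^2+k_2$ are both prime have Poisson statistics at their mean spacing, which is of order $(\log N)^2$.

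(2) Let $r(k)$ count the representations $k=a^2+b^2+c^2$ with $1\leq a,b,c\leq N$. The classical bound $\sum_kr(k)^2\ll N^4$ shows that a set of $o(N^2)$ values of $k$ accounts for $o(N^3)$ triples. Apply Theorem~\ref{th-shift} with $f_1=T^2$ and $K_1=3N^2$. For almost all $(a,b,c)$, the quaternions $n+a\mathbf i+b\mathbf j+c\mathbf k$ of prime norm, with $1\leq n\leq N$, have Poisson statistics along their line.
\end{example}

\end{document}
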